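\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\spann}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}

\begin{document}

\title{On the certificate complexity of\\ submodular function minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many values of a submodular function on $n$ elements must be revealed to prove what its minimum is. The classical proof of optimality comes from Edmonds' min-max theorem of 1970. It lists $n$ orderings of the ground set and evaluates all of their prefixes, which takes on the order of $n^2$ queries. To our knowledge, no subquadratic bound was known for general submodular functions.

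Our main result is that $n\log_2 n+2n$ queries suffice for every real-valued submodular function. Since $n$ queries can be necessary, this determines the nondeterministic query complexity of submodular function minimization up to a logarithmic factor. The proof uses a dimension count that resembles the cut dimension and kernel perturbation technique, which Plevrakis, Ragavan and Weinberg use to prove lower bounds for max-cut.

We also show that certificates of Edmonds' type can require $n\log_2 n$ queries, so for these our bound has the correct leading constant. For integer-valued functions bounded by $M$, we find a certificate of size $O(n\log(nM))$ in polynomial time. One consequence of our results is that no adversary who answers according to a fixed function can prove a lower bound above $O(n\log n)$ for submodular function minimization.
\end{abstract}

\section{Introduction}

In submodular function minimization (SFM), an algorithm has oracle access to a submodular function $f$ on a ground set of $n$ elements and must find its minimum. The number of queries this takes is a long-standing question. The best published algorithms use $\tilde O(n^2)$ queries~\cite{LSW15,Jiang21,EN26}, and the best published lower bound is $\Omega(n\log n)$, for deterministic algorithms~\cite{CGJS22}.

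A more basic question is how many queries it takes to \emph{verify} the minimum with help from a prover who knows $f$. This is the \emph{certificate complexity}, or nondeterministic query complexity, of SFM. The standard answer goes back to Edmonds~\cite{Edmonds70} and Cunningham~\cite{Cunningham85}. The prover writes an optimal dual solution as a convex combination of at most $n$ greedy vectors, and the verifier spends $n$ queries on each. The quadratic cost of this proof has been regarded as a natural barrier for algorithms (see, e.g.,~\cite{CLSW17}).

The same quantity governs a popular approach to lower bounds. A \emph{static adversary} answers all queries according to one fixed instance, and then perturbs that instance so that the answers stay the same and the optimum changes. The \emph{cut dimension} of~\cite{GPRW20} measures how long such an adversary survives with infinitesimal perturbations. Plevrakis, Ragavan and Weinberg~\cite{PRW22} showed, for max-cut, how to find large perturbations by optimizing over the polytope of all valid ones. For $s$-$t$ min-cut the cut dimension is at most $n+1$~\cite{GPRW20}, but that argument does not limit large perturbations. The best bound that any static adversary can prove is exactly the certificate complexity.

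In this work we determine the certificate complexity of SFM up to a logarithmic factor. It is nearly linear.

\subsection{Our Results}

We have two main results. The first bounds the size of a certificate. It makes no assumption on the range or precision of the function.

\begin{theorem}\label{thm:informalmain}
(See Corollary~\ref{cor:certificate} for a precise statement.) The minimum of every submodular function on $n$ elements can be certified with at most $n\log_2 n+2n$ queries.
\end{theorem}

Our certificate still has Edmonds' form. The saving comes from choosing orderings that share almost all of their prefixes. The second result says how much sharing is possible.

\begin{theorem}\label{thm:informalchains}
(See Theorems~\ref{thm:decomposition} and~\ref{thm:chainlower} for precise statements.) Every point of a base polytope is a convex combination of at most $n$ greedy vectors whose orderings have at most $n\log_2 n+2n$ distinct prefixes in total. Some points require $n\log_2 n$ distinct prefixes.
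\end{theorem}

Two further results concern efficient construction and sums of submodular functions. Figure~\ref{fig:summary} summarizes the main bounds.

\begin{theorem}
(See Theorem~\ref{thm:efficient} for a precise statement.) For integer-valued functions bounded by $M$ in absolute value, a certificate of size $O(n\log(nM))$ can be found in time polynomial in $n$ and $\log M$.
\end{theorem}

\begin{theorem}
(See Theorem~\ref{thm:sums} for a precise statement.) Suppose $f=f_1+\dots+f_k$, where $f_i$ depends on $n_i\ge1$ elements and has its own oracle. Then the minimum of $f$ can be certified with $O(n\log n+\sum_i n_i)$ queries in total.
\end{theorem}

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Certificate & Previous upper bound & Our upper bound & Lower bound\\
\hline\hline
Arbitrary & $O(n^2)$ & $n\log_2 n+2n$ & $n$\\
\hline
Edmonds' type & $O(n^2)$ & $n\log_2 n+2n$ & $n\log_2 n$\\
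\hline
\end{tabular}
\caption{Worst-case certificate size for SFM. The lower bound of $n$ is standard.}
\label{fig:summary}
\end{center}
\end{figure}

Theorem~\ref{thm:informalmain} shows that verification is not the reason SFM algorithms take quadratically many queries. It also restricts how a lower bound such as $n^{1.01}$ could be proved. Whatever function a static adversary fixes, an algorithm tailored to that function can stop after $O(n\log n)$ queries. This remains true within any subclass of submodular functions, since a certificate against all submodular functions is also one against the subclass. A stronger deterministic lower bound therefore needs an adversary whose instance depends on the algorithm.

We note two limits of our results. We do not give a faster algorithm for SFM, since finding the certificate takes many more queries than checking it. We also do not know whether the logarithmic factor is needed for certificates that are not of Edmonds' type.

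\subsection{Technical Highlights}

The cut dimension argument of~\cite{GPRW20,PRW22} rests on one observation: when a family of sets has indicator vectors of small rank, there is a perturbation that none of these sets can see. A similar observation applies to a dual solution $x$, with the tight sets of $x$ as the family. We call the rank of that family the cut dimension of $x$.

A large cut dimension helps the prover. A chain of tight sets divides the ground set into blocks, and the blocks can be certified separately. If the cut dimension is small, we instead write $x$ as a convex combination of two perturbed points $y$ and $z$. As in~\cite{PRW22}, we do not stop at small perturbations, but consider the polytope of all valid ones. At a vertex of this polytope, no direction is invisible to both the tight sets of $y$ and those of $z$. The two cut dimensions must then add up to about $n$ or more.

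This is not yet enough, because $y$ might receive all of the cut dimension and $z$ none of it. We therefore let the weights of $y$ and $z$ vary and walk along the edges of the polytope until the split is even. At that point, the two chains cost $O(n)$ queries, the total dimension of the remaining subproblems has not grown, and each subproblem has at most half the original dimension. After $\log_2 n$ levels nothing remains.

\subsection{Related Work}

\textbf{Algorithms for SFM.} The first polynomial-time algorithms use the ellipsoid method~\cite{GLS88}. The combinatorial algorithms of~\cite{Schrijver00,IFF01} maintain an explicit convex combination of greedy vectors. Later work brought the query complexity down to $\tilde O(n^2)$~\cite{LSW15,Jiang21,EN26}. Subquadratic algorithms are known under extra assumptions, such as a small integer range~\cite{CLSW17,ALS20}.

\textbf{Lower bounds and the cut dimension.} Linear lower bounds for SFM appear in~\cite{Harvey08,GPRW20}, and the $\Omega(n\log n)$ bound is due to~\cite{CGJS22}. The latter concerns algorithms, so it does not give a matching bound for certificates. The cut dimension was introduced by~\cite{GPRW20} and studied further by~\cite{LLSZ21}, who also define a variant that allows larger perturbations. A linear programming formulation that resembles our perturbation polytope appears in~\cite{PRW22}.

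\textbf{Certificates for graphs and matroids.} The closest earlier result is due to Lee~\cite{Lee26}. For undirected weighted graphs, he certifies the maximum $s$-$t$ flow value with $O(n)$ cut queries and the global min-cut value with $O(n\log^2 n)$ cut queries. These certificates assume that the oracle is the cut function of a graph. Ours assume only submodularity, but do not cover global min-cut, where the empty set and the whole ground set are excluded. For matroids, van den Heuvel and Thomass\'e~\cite{HT12} represent a rational point of the matroid polytope by a cyclic sequence of independent sets that each element enters at most once.

\textbf{Decomposing points of polytopes.} The dimension count that we use at a vertex is the one behind the Shapley--Folkman lemma~\cite{Starr69}. Dobbins~\cite{Dobbins15} proved by topological methods that every point of a $kd$-dimensional polytope is the average of $k$ points on faces of dimension at most $d$; see also~\cite{DF21}. Our Lemma~\ref{lemma:split} is a two-point statement of this kind with free weights. We give an elementary proof, and do not claim it as a new fact about polytopes. Our contribution is its recursive use on the minors of a submodular function.

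\section{Preliminaries}

Let $V$ be a ground set with $n\ge1$ elements. A function $f:2^V\to\RR$ is \emph{submodular} if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq V$. All functions in this paper satisfy $f(\emptyset)=0$, which can be arranged with one extra query. We write $v_S\in\RR^V$ for the indicator vector of $S$. For $x\in\RR^V$, let $x(S)=\sum_{i\in S}x_i$ and $x^-(V)=\sum_{i\in V}\min(x_i,0)$.

\begin{definition}
A family $\cQ\subseteq2^V$ is a \emph{certificate} for $f$ if every submodular $g$ that agrees with $f$ on $\cQ$ satisfies $\min g=\min f$.
\end{definition}

The \emph{base polytope} of $f$ is
\[
B(f)=\{x\in\RR^V: x(S)\le f(S)\text{ for all }S\subseteq V,\ x(V)=f(V)\},
\]
and its points are called \emph{bases}. For an ordering $\sigma$ of $V$, the \emph{greedy vector} $b^\sigma$ has coordinates $b^\sigma_i=f(P\cup\{i\})-f(P)$, where $P$ is the set of elements that precede $i$ in $\sigma$.

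\begin{theorem}[\cite{Edmonds70}]\label{thm:edmonds}
For submodular $f$, the polytope $B(f)$ is the convex hull of the greedy vectors, and $\min f=\max\{x^-(V):x\in B(f)\}$.
\end{theorem}

A base that attains this maximum is \emph{optimal}.

\begin{definition}
Let $\cQ$ be a family of nonempty proper subsets of $V$. It \emph{supports an ordering} if it contains all nonempty proper prefixes of that ordering. It \emph{supports a base} $x$ if $x$ is a convex combination of greedy vectors of supported orderings.
\end{definition}

By a certificate of \emph{Edmonds' type} we mean one obtained from the following lemma.

\begin{lemma}\label{lemma:verify}
Suppose $\cQ$ supports an optimal base $x$, and let $S^*$ minimize $f$. Then $\cQ\cup\{V,S^*\}$ is a certificate for $f$, and $S^*$ minimizes every submodular function that agrees with $f$ on it.
\end{lemma}
\begin{proof}
Let $g$ be such a function. Each supported ordering has the same greedy vector under $g$ as under $f$, so $x\in B(g)$. Hence for every $S$ we have
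\[
g(S)\ge x(S)\ge x^-(V)=f(S^*)=g(S^*).\qedhere
\]
\end{proof}

\section{Upper Bound for Certificates}\label{sec:upper}

In this section we prove Theorem~\ref{thm:informalmain} and the first half of Theorem~\ref{thm:informalchains}. Define $h(0)=0$, and $h(d)=d\log_2 d+2d$ for $d\ge1$.

\begin{theorem}\label{thm:decomposition}
Let $f$ be submodular on $n$ elements. Every $x\in B(f)$ is supported by a family of at most $h(n-1)$ sets. Moreover, $x$ is a convex combination of the greedy vectors of at most $n$ supported orderings.
\end{theorem}

We first record the consequence for certificates.

\begin{corollary}\label{cor:certificate}
Every submodular function on $n$ elements has a certificate of Edmonds' type with at most $n\log_2 n+2n$ sets.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:decomposition} to an optimal base, and then apply Lemma~\ref{lemma:verify}. The number of sets is at most $h(n-1)+2\le n\log_2 n+2n$.
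\end{proof}

The proof of Theorem~\ref{thm:decomposition} has four steps.
\begin{enumerate}
\item Define the cut dimension of a base, and show that a base of large cut dimension reduces to small subproblems.
\item Describe all ways of perturbing $x$ into two bases by a single polytope $\Pi$.
\item Find a point of $\Pi$ at which both bases have cut dimension more than $n/2$.
\item Recurse and count the sets.
\end{enumerate}

\subsection{Step 1: The Cut Dimension of a Base}

\begin{definition}
For $x\in B(f)$, let $\cT(x)=\{S\subseteq V:x(S)=f(S)\}$ be its family of \emph{tight sets}. The \emph{cut dimension}, \emph{kernel} and \emph{defect} of $x$ are
\begin{align*}
\cd(x)&=\dim\spann\{v_S:S\in\cT(x)\},\\
N(x)&=\{w\in\RR^V:w(S)=0\text{ for all }S\in\cT(x)\},\\
\delta(x)&=\dim N(x)=n-\cd(x).
\end{align*}
\end{definition}

The tight sets are the minimizers of $S\mapsto f(S)-x(S)$, so $\cd(x)$ is the dimension spanned by the optimal solutions of that function. For $w\in N(x)$ and sufficiently small $\epsilon>0$, both $x+\epsilon w$ and $x-\epsilon w$ are bases. A greedy vector has defect $0$, because all prefixes of its ordering are tight.

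Both $\emptyset$ and $V$ are always tight. Fix a maximal chain
\[
\emptyset=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_r=V
\]
in $\cT(x)$. Its \emph{blocks} are the sets $C_j=T_j\setminus T_{j-1}$. Its \emph{minors} are the submodular functions $f_j(X)=f(T_{j-1}\cup X)-f(T_{j-1})$, defined for $X\subseteq C_j$. The next two lemmas are standard consequences of submodularity.

\begin{lemma}\label{lemma:chain}
We have $r=\cd(x)$, and hence $\sum_j(|C_j|-1)=\delta(x)$. For each $j$, the restriction $x|_{C_j}$ is a base of $f_j$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:chain}.
\end{proof}

\begin{lemma}\label{lemma:glue}
Suppose that, for each $j$, the family $\cQ_j$ supports $x|_{C_j}$ as a base of $f_j$. Then $x$ is supported by
\[
\{T_1,\dots,T_{r-1}\}\cup\{T_{j-1}\cup X:1\le j\le r,\ X\in\cQ_j\},
\]
which has at most $n-1-\delta(x)+\sum_j|\cQ_j|$ sets.
\end{lemma}
\begin{proof}
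See Appendix~\ref{app:glue}.
\end{proof}

\subsection{Step 2: Formulating the Perturbation Polytope}

We want to write $x=\lambda y+(1-\lambda)z$ with $y,z\in B(f)$ and $\lambda\in[0,1]$. These conditions become linear if we use $p=\lambda y$ as the variable. Let
\[
E=\{(p,\lambda)\in\RR^V\times\RR:p(V)=\lambda f(V)\},
\]
which is a vector space of dimension $n$. Let $K\subseteq E$ be the cone defined by
\begin{equation}\label{eq:cone}
\lambda\ge0,\qquad p(S)\le\lambda f(S)\quad\text{for all }S\subseteq V.
\end{equation}
If $(p,\lambda)\in K$ and $\lambda>0$, then $p/\lambda\in B(f)$. If $\lambda=0$, then $p\le0$ and $p(V)=0$, so $p=0$.

For $u\in K$, let $L(u)$ be the subspace of $E$ on which every inequality of~\eqref{eq:cone} that is tight at $u$ holds with equality. Write $\ell(u)=\dim L(u)$.

\begin{lemma}\label{lemma:ell}
We have $\ell(0)=0$. If $u=(p,\lambda)\in K$ and $\lambda>0$, then $\ell(u)=\delta(p/\lambda)+1$.
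\end{lemma}
\begin{proof}
At $0$ every inequality is tight, and the resulting equations force $\lambda=0$ and $p=0$. Now let $\lambda>0$ and $y=p/\lambda$. The inequalities tight at $u$ are those indexed by $\cT(y)$. A pair $(q,\mu)$ lies in $L(u)$ exactly when $q(S)=\mu f(S)=\mu y(S)$ for all $S\in\cT(y)$. This says that $q-\mu y\in N(y)$, with $\mu$ arbitrary.
\end{proof}

Let $\hat x=(x,1)\in K$, and define the \emph{perturbation polytope}
\[
\Pi=\{u\in K:\hat x-u\in K\}.
\]
It is bounded, because its points satisfy $0\le\lambda\le1$ and $p\in\lambda B(f)$. The points $0$ and $\hat x$ are vertices, as they are the unique minimizer and maximizer of $\lambda$ on $\Pi$. The following lemma is the kernel perturbation argument that we need.

\begin{lemma}\label{lemma:edge}
Let $m$ be the midpoint of an edge of $\Pi$, and let $u$ be an endpoint of that edge. Then:
\begin{enumerate}
\item $\ell(m)+\ell(\hat x-m)\le n+1$;
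\item $\ell(u)\le\ell(m)$ and $\ell(\hat x-u)\le\ell(\hat x-m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $w\in L(m)\cap L(\hat x-m)$. Moving $m$ along $w$ preserves every defining inequality of $\Pi$ that is tight at $m$. So $m\pm\epsilon w\in\Pi$ for small $\epsilon>0$. Since the edge is a face of $\Pi$, both points lie on the edge, and $w$ is parallel to it. Hence $L(m)\cap L(\hat x-m)$ has dimension at most $1$. Both subspaces lie in the $n$-dimensional space $E$, which gives the first claim.

An inequality that is valid on a segment and tight at its midpoint is tight at both endpoints. Therefore $L(u)\subseteq L(m)$ and $L(\hat x-u)\subseteq L(\hat x-m)$, which gives the second claim.
\end{proof}

\subsection{Step 3: Finding a Balanced Perturbation}

We now show that the defect can be divided between $y$ and $z$ in any proportion we choose.

\begin{lemma}\label{lemma:split}
Let $n\ge2$, and let $a,b\ge0$ be integers with $a+b=n-2$. For every $x\in B(f)$ there exist $y,z\in B(f)$ and $\lambda\in[0,1]$ such that
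\[
x=\lambda y+(1-\lambda)z,\qquad\delta(y)\le a,\qquad\delta(z)\le b.
\]
\end{lemma}
\begin{proof}
The graph of a polytope is connected, so there is a path of vertices $0=u_0,u_1,\dots,u_t=\hat x$ along edges of $\Pi$. Let $i$ be the largest index with $\ell(u_i)\le a+1$. It exists because $\ell(u_0)=0$.

We claim that $\ell(\hat x-u_i)\le b+1$. Suppose instead that $\ell(\hat x-u_i)\ge b+2$. Then $i<t$, since $\ell(\hat x-u_t)=0$. Let $m$ be the midpoint of the edge from $u_i$ to $u_{i+1}$. Lemma~\ref{lemma:edge} gives $\ell(\hat x-m)\ge b+2$, and then
\[
\ell(u_{i+1})\le\ell(m)\le(n+1)-(b+2)=a+1.
\]
This contradicts the choice of $i$, and the claim follows.

Write $u_i=(p,\lambda)$. If $\lambda>0$, set $y=p/\lambda$, so that $\delta(y)\le a$ by Lemma~\ref{lemma:ell}. If $\lambda=0$, then $p=0$, and we let $y$ be any greedy vector. Likewise, set $z=(x-p)/(1-\lambda)$ if $\lambda<1$, so that $\delta(z)\le b$. If $\lambda=1$, then $p=x$, and we let $z$ be any greedy vector. In every case $\lambda y+(1-\lambda)z=p+(x-p)=x$.
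\end{proof}

\subsection{Step 4: Counting the Queries}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
We use induction on $d=n-1$. For $d=0$ the only base is the only greedy vector, and the empty family supports it.

Let $d\ge1$. Apply Lemma~\ref{lemma:split} with $a=\lfloor(d-1)/2\rfloor$ and $b=\lceil(d-1)/2\rceil$. The resulting bases satisfy
\[
\delta(y)\le d/2,\qquad\delta(z)\le d/2,\qquad\delta(y)+\delta(z)\le d-1.
\]
Take a maximal chain of tight sets of $y$, with blocks $C_j$, and put $d_j=|C_j|-1$. By Lemma~\ref{lemma:chain}, $\sum_jd_j=\delta(y)$. In particular $d_j\le d/2<d$, so the induction hypothesis applies to each minor. It gives a family supporting $y|_{C_j}$ of size at most
\[
h(d_j)\le d_j\log_2(d/2)+2d_j=d_j(\log_2d+1).
\]
By Lemma~\ref{lemma:glue}, $y$ is supported by a family of size at most
\[
d-\delta(y)+\delta(y)(\log_2d+1)=d+\delta(y)\log_2d.
\]
In the same way, $z$ is supported by a family of size at most $d+\delta(z)\log_2d$. The union of the two families supports $x$, and its size is at most
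\[
2d+(d-1)\log_2d\le h(d).
\]

Finally, $B(f)$ lies in an affine space of dimension $n-1$. By Carath\'eodory's theorem, $n$ of the supported greedy vectors suffice to express $x$.
\end{proof}

The certificate is also quick to check. The recursion produces $O(n\log n)$ blocks in total. Give $V$ weight $1$, and give each block of $y$ or $z$ the weight of its parent times $\lambda$ or $1-\lambda$, respectively. Then $x_i$ is the weighted sum of the marginal values at the blocks equal to $\{i\}$. So a verifier who is given the recursion tree can make all queries in one round and compute $x^-(V)$ with $O(n\log n)$ arithmetic operations.

\section{Lower Bounds for Certificates}

We first recall why a linear number of queries is necessary. This is the basic cut dimension argument.

\begin{lemma}\label{lemma:linear}
Every certificate for the zero function has at least $n$ sets.
\end{lemma}
\begin{proof}
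If $|\cQ|<n$, there is a nonzero $w\in\RR^V$ with $w(S)=0$ for all $S\in\cQ$. After changing its sign if necessary, $w$ has a negative coordinate. The modular function $g(S)=w(S)$ vanishes on $\cQ$ and has a negative minimum.
\end{proof}

Next we prove the second half of Theorem~\ref{thm:informalchains}. The argument is an entropy count in the style of Kraft's inequality.

\begin{theorem}\label{thm:chainlower}
Let $n\ge2$, and let $f(S)=1-|S|/n$ for $S\neq\emptyset$, with $f(\emptyset)=0$. Then $f$ is submodular, and every family that supports an optimal base of $f$ has at least $n\log_2n$ sets.
\end{theorem}
\begin{proof}
The function $f$ is the rank function of a rank-one uniform matroid minus a modular function, so it is submodular. We have $\min f=0=f(V)$. An optimal base is therefore nonnegative and sums to $0$, so it is the zero vector. The greedy vector of an ordering that begins with $i$ is $v_{\{i\}}-\one/n$. Hence, if $\cQ$ supports the zero vector, every element begins some supported ordering.

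Consider the sets in $\cQ$ that are prefixes of supported orderings. For each such set $S$, choose one supported ordering with prefix $S$, and declare the next prefix $S\cup\{j\}$ to be the parent of $S$. Label the edge between them with $j$. This defines a tree rooted at $V$ that contains all singletons. Keep only the singletons and their ancestors. The leaves are now exactly the $n$ singletons, and there are at most $|\cQ|$ edges.

Fix $j\in V$, and let $c_1,\dots,c_t$ be the numbers of children of the proper ancestors of $\{j\}$. Consider one such ancestor $A$ and a child $A'$ of $A$ that is not on the path from $\{j\}$ to the root. Below $A'$ (possibly at $A'$ itself) there is a leaf $\{i\}$ with $i\neq j$. Since $j\in A$, the path from $\{i\}$ to $A$ has an edge labeled $j$. Different choices of $(A,A')$ give edge-disjoint paths. So the number of edges labeled $j$ is at least
\[
\sum_{s=1}^t(c_s-1)\ge\sum_{s=1}^t\log_2c_s=\log_2(1/p_j),\qquad\text{where }p_j=\prod_{s=1}^t\frac1{c_s}.
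\]
Here $p_j$ is the probability of reaching $\{j\}$ when we descend from the root through uniformly random children. Thus $\sum_jp_j=1$, and Jensen's inequality gives
\[
|\cQ|\ge\sum_j\log_2(1/p_j)\ge n\log_2n.\qedhere
\]
\end{proof}

This example does not give the same bound for arbitrary certificates. If $g$ agrees with $f$ on $V$ and on all sets of size $1$ and $n-1$, then $g(S)+|S|/n$ is monotone and equals $1$ on singletons, which already implies $g\ge0$.

\appendix

\section{Finding a Certificate in Polynomial Time}

The path in Lemma~\ref{lemma:split} could be very long. Here we avoid it by always taking $\lambda=1/2$. The subproblems need not shrink, but their weights do, and for integer-valued functions this is enough.

\begin{theorem}\label{thm:efficient}
Let $f$ be an integer-valued submodular function with $|f|\le M$, where $M\ge1$. Given an oracle for $f$, in time polynomial in $n$ and $\log M$ one can compute a family of $O(n\log(nM))$ sets with the following property. Every integer-valued submodular $g$ that agrees with $f$ on the family has $\min g=\min f$.
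\end{theorem}

We use the following facts about integer-valued submodular functions given by oracles; see~\cite{Edmonds70,GLS88} and~\cite[Chapters 44--47]{Schrijver03}.
\begin{enumerate}
\item A minimizer and an integer optimal base can be found in polynomial time.
\item If the base polytopes of two such functions intersect, then all vertices of the intersection are integer, and a vertex can be found in polynomial time.
\end{enumerate}
A maximal chain of tight sets can also be found in polynomial time. Indeed, SFM decides whether some tight set contains $i$ and avoids $j$, which determines the smallest tight set $D_i$ containing $i$. From a tight set $T\ne V$, move to a smallest set of the form $T\cup D_i$ with $i\notin T$.

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Assume $n\ge2$. For disjoint $T,C\subseteq V$, let $f_{T,C}(X)=f(T\cup X)-f(T)$ for $X\subseteq C$. A \emph{task} is a triple $(T,C,u)$ with $|C|\ge2$ and $u$ an integer base of $f_{T,C}$. Let $x$ be an integer optimal base of $f$. Level $0$ consists of the task $(\emptyset,V,x)$. The family initially contains $V$ and a minimizer of $f$.

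\emph{Processing a task.} Write $B=B(f_{T,C})$. The polytope $2u-B$ is the base polytope of the integer-valued submodular function
\[
X\mapsto2u(X)-f_{T,C}(C)+f_{T,C}(C\setminus X),
\]
and it contains $u$. Find a vertex $y$ of $B\cap(2u-B)$, and set $z=2u-y$. Both $y$ and $z$ are integer points of $B$.

A nonzero vector in $N(y)\cap N(z)$ would let us move $y$ in both directions within $B\cap(2u-B)$. So $N(y)\cap N(z)=\{0\}$. Both kernels consist of vectors whose coordinates sum to zero, and therefore
\begin{equation}\label{eq:defects}
\delta(y)+\delta(z)\le|C|-1.
\end{equation}
Find a maximal chain of tight sets $T_0,\dots,T_r$ of $y$. Add $T\cup T_j$ to the family for $0<j<r$. For each block $C_j$ with at least two elements, create the task $(T\cup T_{j-1},C_j,y|_{C_j})$ on the next level. Do the same for $z$.

\emph{Counting.} By~\eqref{eq:defects} and Lemma~\ref{lemma:chain}, the tasks on any one level satisfy $\sum(|C|-1)\le n-1$. Process levels $0,\dots,D-1$, where $D=\lceil\log_2(8nM)\rceil$. Each level has at most $n-1$ tasks and adds at most $2(n-1)$ sets. For each task $(T,C,u)$ on level $D$, fix an arbitrary ordering of $C$, and add $T\cup X$ for each of its nonempty proper prefixes $X$. The family has at most $(2D+1)(n-1)+2$ sets, and the running time is polynomial.

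\emph{Correctness.} Generate a random ordering $\sigma$ as follows. At a processed task, choose $y$ or $z$ by a fair coin, order the blocks of its chain recursively, and concatenate the results. At a task on level $D$, use the fixed ordering. The family supports every outcome, so it supports $\tilde x=\EE[b^\sigma]$.

A task on level $D$ is reached with probability $2^{-D}$. Let $b_\tau$ be the greedy vector of $f_{T,C}$ for the ordering fixed at such a task $\tau=(T,C,u_\tau)$. Since $u=(y+z)/2$ at every processed task,
\[
\tilde x-x=2^{-D}\sum_{\tau\text{ on level }D}(b_\tau-u_\tau),
\]
where vectors are extended by zeros. Every coordinate of a base of $f_{T,C}$ is a convex combination of marginal values of $f$, so it lies in $[-2M,2M]$. The tasks on level $D$ also satisfy $\sum|C|\le2(n-1)$. Hence
\[
\|\tilde x-x\|_1\le2^{-D}\cdot2(n-1)\cdot4M<1.
\]
If $g$ agrees with $f$ on the family, then $\tilde x\in B(g)$, and so $\min g\ge\tilde x^-(V)>\min f-1$. Because $g$ is integer-valued, $\min g\ge\min f$. Equality holds because the family contains a minimizer of $f$.
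\end{proof}

\section{Certificates for Sums of Submodular Functions}

Certifying each summand separately would cost a logarithmic factor for each one. One more perturbation argument shows that this factor is paid only once.

\begin{theorem}\label{thm:sums}
For $i=1,\dots,k$, let $f_i$ be submodular on a nonempty set $V_i\subseteq V$, and let $f(S)=\sum_if_i(S\cap V_i)$. There are families $\cQ_i\subseteq2^{V_i}$ with
\[
\sum_i|\cQ_i|\le n\log_2n+n+\sum_i(|V_i|+1)
\]
and the following property. If each $g_i$ is submodular on $V_i$ and agrees with $f_i$ on $\cQ_i$, then $\min_S\sum_ig_i(S\cap V_i)=\min f$.
\end{theorem}
\begin{proof}
Extend vectors on $V_i$ by zeros. Every greedy vector of $f$ is a sum of greedy vectors of the $f_i$. So, for an optimal base $x$ of $f$, the polytope
\[
\Big\{(x_1,\dots,x_k):x_i\in B(f_i),\ \sum_ix_i=x\Big\}
\]
is nonempty. Let $(x_1,\dots,x_k)$ be a vertex. If vectors $w_i\in N(x_i)$ summed to zero without all being zero, we could move this vertex in both directions along $(w_1,\dots,w_k)$. Hence the sum of the subspaces $N(x_i)$ is direct. They all lie in $\{w:w(V)=0\}$, so $\sum_i\delta(x_i)\le n-1$.

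Apply Theorem~\ref{thm:decomposition} to each minor of a maximal chain of tight sets of $x_i$. By Lemmas~\ref{lemma:chain} and~\ref{lemma:glue}, $x_i$ is supported by a family of size at most
\[
|V_i|-1-\delta(x_i)+\delta(x_i)(\log_2n+2).
\]
Let $S^*$ minimize $f$, and form $\cQ_i$ by adding $V_i$ and $S^*\cap V_i$ to this family. Summing over $i$ gives the stated size.

As in Lemma~\ref{lemma:verify}, $x_i\in B(g_i)$ for each $i$. Therefore $\sum_ig_i(S\cap V_i)\ge x(S)\ge\min f$ for all $S$, with equality at $S^*$.
\end{proof}

\section{Lemmas from Section~\ref{sec:upper}}

\subsection{Proof of Lemma~\ref{lemma:chain}}\label{app:chain}

If $S$ and $T$ are tight, then
\[
x(S\cup T)+x(S\cap T)=f(S)+f(T)\ge f(S\cup T)+f(S\cap T).
\]
Since $x$ is a base, both $S\cup T$ and $S\cap T$ must be tight.

Suppose that a tight set $S$ contains some but not all of a block $C_j$. Then $T_{j-1}\cup(S\cap T_j)$ is tight and lies strictly between $T_{j-1}$ and $T_j$, contradicting maximality. So every tight set is a union of blocks. Conversely, $v_{C_j}=v_{T_j}-v_{T_{j-1}}$ is in the span of the indicator vectors of tight sets. Thus $v_{C_1},\dots,v_{C_r}$ form a basis of this span. It follows that $\cd(x)=r$ and $\sum_j(|C_j|-1)=n-r=\delta(x)$.

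Finally, for $X\subseteq C_j$,
\[
x(X)=x(T_{j-1}\cup X)-x(T_{j-1})\le f(T_{j-1}\cup X)-f(T_{j-1})=f_j(X),
\]
with equality when $X=C_j$. Hence $x|_{C_j}\in B(f_j)$.

\subsection{Proof of Lemma~\ref{lemma:glue}}\label{app:glue}

For each $j$, there is a random ordering $\sigma_j$ of $C_j$, always supported by $\cQ_j$, whose greedy vector under $f_j$ has expectation $x|_{C_j}$. Sample these orderings independently, and let $\sigma$ be the concatenation of $\sigma_1,\dots,\sigma_r$.

Each nonempty proper prefix of $\sigma$ is either one of $T_1,\dots,T_{r-1}$, or has the form $T_{j-1}\cup X$ with $X$ a nonempty proper prefix of $\sigma_j$. So the stated family supports $\sigma$. By the definition of $f_j$, the restriction of $b^\sigma$ to $C_j$ is the greedy vector of $\sigma_j$ under $f_j$. Hence $\EE[b^\sigma]=x$. The bound on the size follows from $r-1=n-1-\delta(x)$.

\end{document}
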